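\documentclass[10pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,algorithm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\re}{\mathbb{R}}
\newcommand{\n}{\mathcal{N}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\xhat}{\hat{x}}

\begin{document}
\title{Scored Modified-CS: Recursive Sparse Reconstruction with the Sampling Rate and Error of a Known Support}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the causal reconstruction of a time sequence of approximately $s$-sparse signals in $\re^n$ from $m$ noisy Gaussian measurements per frame. Existing stability guarantees for modified-CS need $m$ of order $s\log(n/s)$, as static compressive sensing does, together with assumptions on the signal magnitudes. We show that $m\ge(1+\epsilon)s$ suffices, for arbitrary magnitudes and with no initial support knowledge. Our recursive algorithm solves one convex program per frame. Its prediction error is within a factor $1+\epsilon$ of the guarantee of a genie that knows the support, except in a small set of lost frames. If $U$ indices enter the support in total, the expected number of lost frames is $O_\epsilon(U\log(en/m)/m)$, plus an exponentially small fraction of all frames. The threshold $m=s$, the error constant and the order of the number of lost frames are all optimal. We also give a deterministic version, which holds for all signal and noise sequences under a time-averaged restricted isometry property.
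\end{abstract}

\section{Introduction}
This work is about recursively reconstructing a time sequence of sparse or compressible signals whose support changes slowly, as in dynamic MRI or single-pixel video. A genie that is told the support, of size $s$, needs just over $s$ measurements per frame. Compressive sensing (CS), applied to each frame separately, needs order $s\log(n/s)$ measurements for stable recovery. The basic question of the subject is whether slow support change lets a practical algorithm do as well as the genie.

Vaswani and Lu \cite{modcs} introduced modified-CS for this problem. It minimizes the $\ell_1$ norm outside a ``known'' set $T$, taken to be the previous support estimate. They gave conditions for exact reconstruction from noiseless data, and they singled out stability over time as the more important question in the noisy case. The difficulty is feedback. Errors in one frame damage the next support estimate, which in turn increases the next error.

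Time-invariant error bounds were later obtained by Vaswani \cite{stab} and by Zhan and Vaswani \cite{zhan}; see the review \cite{review}. These results assume a restricted isometry property (RIP) of order larger than $s$, so they still need order $s\log(n/s)$ measurements. They also need an accurate first frame, and they limit the number of small coefficients or prescribe how fast new coefficients grow. Sharp thresholds for weighted $\ell_1$ minimization \cite{khaj} concern a single frame whose prior support information is given. The adaptive-rate guarantee of \cite{mota} is for noiseless data. When the support is constant, joint processing of many frames is known to remove the logarithm. This was shown for noiseless data with Gaussian coefficients in \cite{dcs}, and for the total error of the batch group Lasso in \cite{lounici}.

{\em We show that a recursive polynomial-time algorithm attains both the genie's number of measurements and the genie's error.} The coefficient values can change arbitrarily from frame to frame, and the support changes can come in bursts. The price is that some frames are lost, on average
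\[
O_\epsilon\left(\frac{\log(en/m)}{m}\right)\ \text{frames per index that enters the support.}
\]
The algorithm flags these frames and recovers from them by itself. We prove that every decoder, even a noncausal one with unlimited computation, pays a price of this order in the range where static CS fails.

The main idea is that {\em a frame on which modified-CS fails reveals order $m$ bits about the support}, whatever the signal values are. We extract this information from a few held-out measurements and accumulate it in one score per index. A support change destroys only order $\log(en/m)$ bits, so failures must be rare.

Several ingredients come from earlier work. Updating only after a mistake, and counting mistakes with a potential, goes back to Littlestone \cite{winnow}. Constrained weights for tracking are due to Herbster and Warmuth \cite{hw}, and capped weights for choosing subsets appear in \cite{wk}. Accumulating squared correlations over independent matrices is used in \cite{dcs}. We also use the square-root Lasso \cite{sqrt}, validation on held-out measurements \cite{ward,seqcs}, and debiasing \cite{jm}. Our lower bound follows the channel capacity argument of \cite{pw}.

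Notation and the problem are set up next. Sec.~\ref{algo} describes the algorithm, and Sec.~\ref{result} gives the main result and its lemmas. Sec.~\ref{compare} compares it with CS and with the best possible decoder. Sec.~\ref{exts} contains the extensions, including the deterministic guarantee, and Sec.~\ref{concl} concludes.

\subsection{Notation}
Transposition is written $'$, and $\|\cdot\|$ is the Euclidean or the induced operator norm. For $T\subseteq[1,n]$, $A_T$ and $\beta_T$ are the columns and entries indexed by $T$. We write $a_+=\max(a,0)$, and $\chi^2_d$ is a chi-squared variable with $d$ degrees of freedom. Logarithms are natural. The positive constants $C,c$ depend only on the accuracy parameter $\epsilon$, while $C_0,c_0$ are absolute. Their values may change between occurrences.

We use two standard facts \cite{muirhead}. Let $A$ be $m\times k$ with i.i.d.\ $\n(0,1)$ entries, $k\le m$, and let $Z\sim\n(0,I_k)$ be independent of it. Then
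\begin{equation}\label{wishart}
1/[(A'A)^{-1}]_{ii}\sim\chi^2_{m-k+1},\qquad Z'(A'A)^{-1}Z\sim\chi^2_k/\chi^2_{m-k+1}.
\end{equation}

\subsection{Problem Definition}\label{probdef}
At times $t=1,2,\dots$ we observe
\[
y_t=A_tx_t+w_t .
\]
Given the past, $A_t$ is $m\times n$ with i.i.d.\ $\n(0,1)$ entries, and $w_t\sim\n(0,\omega_t^2I)$ is independent of $A_t$. The only assumption on the signals $x_t\in\re^n$ is that there are sets $N_t$ with
\begin{equation}\label{promise}
|N_t|\le s,\qquad \|(x_t)_{N_t^c}\|^2+\omega_t^2\le\sigma_t^2 .
\end{equation}
The decoder knows $s$ and the tolerance $\sigma_t\ge0$. It does not know $N_t$ or $\omega_t$. The quantities $x_t,N_t,\omega_t,\sigma_t$ may depend arbitrarily on everything that happened before frame $t$.

{\em We write $u_t=|N_t\setminus N_{t-1}|$ for the number of additions, with $N_0=\emptyset$, and $U(t_0,t]=\sum_{t_0<j\le t}u_j$ for their total.} No bound on an individual $u_t$ is assumed. We measure an estimate $\xhat_t$ by
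\[
\R_t=\|\xhat_t-x_t\|^2+\omega_t^2 ,
\]
which is its mean squared error in predicting a new measurement of the same frame.

\section{Scored Modified-CS}\label{algo}
Fix $0<\epsilon<1$ and let $(1+\epsilon)s\le m\le n$. Then $m-s\ge\epsilon m/2$. Put $\ell=\log(en/m)$ and $\alpha=c_0\epsilon^2$, where $c_0\le1/400$ is a sufficiently small absolute constant, and set
\begin{equation}\label{params}
g=\lceil\alpha m\rceil,\qquad r=\lfloor\alpha^8m/\ell\rfloor,\qquad \Lambda=g/r,\qquad \eta=\alpha^7,\qquad k=s+\alpha m .
\end{equation}
We assume that $m/\ell$ exceeds a large constant depending on $\epsilon$. Otherwise we may flag every frame, and Theorem \ref{thm1} below holds trivially. These choices give
\begin{equation}\label{facts}
\alpha^{-7}\ell\le\Lambda\le m,\qquad ne^{-\Lambda}\le\eta\alpha g\le\alpha m,\qquad r\log(en/r)\le\alpha^7m .
\end{equation}

The state of the algorithm is one score $\theta_i\in[-\Lambda,\Lambda]$ per index. A score is converted to a weight by
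\[
\phi(\theta)=\begin{cases}e^\theta/\Lambda,&\theta\le0,\\ \min\{1,(1+\theta)/\Lambda\},&\theta\ge0.\end{cases}
\]
The function $\phi$ is nondecreasing and $(1/\Lambda)$-Lipschitz, and $\log\phi$ is $1$-Lipschitz. The exponential part limits the effect of noise in the many irrelevant scores. The linear part stops a single large coefficient from moving a weight too far. Algorithm \ref{alg1} always maintains $\sum_i\phi(\theta_i)\le k$.

\begin{algorithm}[h]
\caption{\bf Scored Modified-CS}\label{alg1}
Start with $\theta_i=-\Lambda$ for all $i$. In each frame, with the subscript $t$ omitted, do the following.
\begin{enumerate}
\item {\em Draw the known part.} Put each $i$ in $T$ independently with probability $p_i=\min\{1,\phi(\theta_i)/(1-\alpha)\}$. Let $v_i=g[(A_T'A_T)^{-1}]_{ii}$ for $i\in T$ and $v_i=1$ for $i\notin T$. If $|T|>s+4\alpha m$ or some $v_i>1$, output $0$, flag the frame and skip the remaining steps.

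\item {\em Modified-CS.} Using only $A_T$, choose an $m\times g$ matrix $Q$ with $Q'Q=I$ and $Q'A_T=0$. Let $m_1=m-|T|-g$. Output a minimizer $\xhat$ of
\begin{equation}\label{prog}
\|(I-QQ')(y-A\beta)\|+\frac{\alpha}{10}\sqrt{\frac{m_1}{r}}\ \|\beta_{T^c}\|_1 .
\end{equation}
In case of ties, take the one with the smallest $\|\beta_{T^c}\|$.

\item {\em Validate.} Let $z=Q'(y-A\xhat)$. If $\|z\|\le(1+20\alpha)\sigma\sqrt g$, accept the frame and leave the scores unchanged. Otherwise raise an {\em alarm}, flag the frame and do step 4.

\item {\em Update the scores.} Compute
\[
\xi=\frac{g\xhat+A'Qz}{\|z\|},\qquad G_i=\min(\xi_i^2,\Lambda)-v_i .
\]
Add $\eta G_i$ to $\theta_i$ and clip the result to $[-\Lambda,\Lambda]$. Then replace every $\theta_i$ by $\max(\theta_i-b,-\Lambda)$, using the smallest $b\ge0$ that makes $\sum_i\phi(\theta_i)\le k$.
\end{enumerate}
\end{algorithm}

Each frame requires one second-order cone program and some linear algebra. Only the $n$ scores are passed to the next frame.

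\section{Stable Reconstruction Result}\label{result}
We first describe what can be done when the support is known. We then state the main result, give the three lemmas behind it, and prove them. The proof of the theorem is completed in the Appendix.

\subsection{Reconstruction with a Known Support}
Suppose that both inequalities in (\ref{promise}) are equalities. By (\ref{wishart}), least squares on $N_t$ has
\[
\R_t\sim\sigma_t^2\left(1+\chi^2_s/\chi^2_{m-s+1}\right)\approx\sigma_t^2\,\frac{m}{m-s}.
\]
This cannot be improved when the values are arbitrary. We record this classical fact and prove it in the Appendix.

\begin{proposition}\label{genie}
Let $\omega_t=\sigma>0$, and let the decoder know a fixed support of size $s$. If $m\ge(1+\epsilon)s$, there is a random signal sequence on this support such that every decoder satisfies, for every $t$,
\[
\PP\Big(\R_t\le(1-\epsilon)\sigma^2\frac m{m-s}\Big)\le Ce^{-cm}.
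\]
If $m<s$, the probability of meeting any given error bound can be made arbitrarily small.
\end{proposition}

\subsection{Reconstruction with Scored Modified-CS}
Call frame $t$ {\em lost} if it is flagged or if it violates
\begin{equation}\label{goal}
\R_t\le(1+\epsilon)\,\sigma_t^2\,\frac{m}{m-s}.
\end{equation}
When $\sigma_t=0$, (\ref{goal}) means exact reconstruction.

\begin{theorem}[Stable Reconstruction]\label{thm1}
Let $(1+\epsilon)s\le m\le n$ and $\ell=\log(en/m)$. For every signal sequence as in Sec.~\ref{probdef}, Algorithm \ref{alg1} has the following properties.
\begin{enumerate}
\item For every $t$, the expected number of lost frames among the first $t$ is at most
\[
C\,\frac{\ell}{m}\,\E U(0,t]+Ct\,e^{-cm/\ell}.
\]
\item For every $t_0<t$, the expected number of lost frames in $(t_0,t]$ is at most
\[
C\ell+C\,\frac{\ell}{m}\,\E U(t_0,t]+C(t-t_0)e^{-cm/\ell}.
\]
This also holds conditionally on any history up to time $t_0$.
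\item Given the past, the probability that a frame is accepted but violates (\ref{goal}) is at most $Ce^{-cm}$.
\end{enumerate}
\end{theorem}

The second claim is stability over time. Its bound does not depend on the starting time or on how poor the earlier estimates were. Since $\ell/m\le\log(en/s)/s$, the first claim gives the following.

\begin{corollary}[Sharp Threshold]
Fix $\epsilon$. Suppose that $s/\log(en/s)\to\infty$ and that the average number of additions per frame, $\E U(0,t]/t$, is $o(s/\log(en/s))$. If $(1+\epsilon)s\le m\le n$, the expected fraction of frames that satisfy (\ref{goal}) tends to one.
\end{corollary}

By Proposition \ref{genie}, neither occurrence of $1+\epsilon$, in the number of measurements or in (\ref{goal}), can be replaced by $1-\epsilon$.

\subsection{Proof of Theorem \ref{thm1}: Main Lemmas and Proof Outline}
Consider one frame, condition on the past, and omit $t$. It is convenient to treat the noise as one more signal coordinate, with value $\omega$, with its own independent Gaussian column, and with estimate $0$. Define
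\[
h=(\omega,(x-\xhat)_{T^c}),\qquad \chi=\|z\|/\|h\|,\qquad \tau=\|z\|/g ,
\]
with $\chi=\sqrt g$ if $h=0$. Let $\rho^2$ be $\omega^2$ plus the energy of all but the $r$ largest entries of $x_{T^c}$. Let $\G$ be the $\sigma$-field generated by the past and by $T,A_T,\xhat_{T^c},z$.

The first lemma shows that accepted frames are accurate, and that $\xi$ is essentially $x/\tau$ observed in Gaussian noise of known variance.

\begin{lemma}\label{frame}
Fix $T$ with $|T|\le s+4\alpha m$.
\begin{enumerate}
\item With probability at least $1-Ce^{-cm}$, all $v_i\le1$ and
\begin{align}
\|h\|&\le(1+\alpha)\rho,\label{e1}\\
|g/\chi^2-1|&\le\alpha^2,\label{e2}\\
\R&\le\|h\|^2\,m/(m-s-5\alpha m).\label{e3}
\end{align}
\item On the event $z\ne0$, the law of $\xi_i$ given $\G$ is Gaussian, say $\n(\mu_i,\nu_i)$. If all $v_i\le1$ and (\ref{e2}) holds, then
\begin{equation}\label{pseudo}
\nu_i\le2,\qquad\sum_i|\nu_i-v_i|\le2\alpha g,\qquad\|\mu-x/\tau\|\le\alpha\sqrt g .
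\end{equation}
\end{enumerate}
\end{lemma}

The second lemma passes from the random set $T$ to the probabilities $p_i$. For $a>0$ let
\[
f_T(a)=\frac{\omega^2}{a^2}+\sum_{i\notin T}\min\Big(\frac{x_i^2}{a^2},\Lambda\Big),\qquad
f(a)=\frac{\omega^2}{a^2}+\sum_i(1-p_i)\min\Big(\frac{x_i^2}{a^2},\Lambda\Big).
\]
We need a statement that is uniform in $a$, because we will apply it at $a=\tau$, which depends on $T$.

\begin{lemma}\label{sample}
With probability at least $1-e^{-\alpha^2r/3}$, every $a>0$ with $f_T(a)\ge(1-2\alpha)g$ satisfies $f(a)\ge(1-3\alpha)g$.
\end{lemma}

We measure the distance between the scores and a support $N$ by the potential
\begin{equation}\label{pot}
\Phi(\theta;N)=\sum_{i\notin N}\int_{-\Lambda}^{\theta_i}\phi(a)\,da+\sum_{i\in N}\int_{\theta_i}^{\Lambda}(1-\phi(a))\,da .
\end{equation}
The third lemma bounds the expected change of one term. In it, $J$ stands for the indicator of $i\in N$.

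\begin{lemma}\label{drift}
Let $\theta\in\re$, $q=\phi(\theta)$, $p=\min\{1,q/(1-\alpha)\}$ and $J\in\{0,1\}$. Let $\xi\sim\n(\mu,\nu)$ with $\nu\le2$, and let $0\le v\le1$. Put $G=\min(\xi^2,\Lambda)-v$ and $E=\min(\mu^2,\Lambda)$. Then
\[
\frac1\eta\,\E\int_0^{\eta G}(\phi(\theta+a)-J)\,da\le-(1-\alpha)^2(1-p)E+(1+2\alpha)(1-J)E+\alpha^2(q+J)+|\nu-v| .
\]
\end{lemma}

{\em Proof Outline of Theorem \ref{thm1}.} Suppose an alarm is raised. Measure energies in units of $\tau^2$ and cap each of them at $\Lambda$. Modified-CS has already removed the $r$ largest coefficients outside $T$. Hence the noise and the capped energy missed by the weights add up to at least about $g$, however unequal the coefficients are. The alarm itself implies that the same total for $N$ is noticeably smaller than $g$. By Lemma \ref{drift}, the potential falls by about $\eta$ times the difference, which is of order $m$. A support change raises the potential by only $O(\Lambda)=O(\ell)$. Since the potential is nonnegative, the bound follows.

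\subsection{Proofs of Lemmas \ref{frame}, \ref{sample} and \ref{drift}}
\subsubsection{Proof of Lemma \ref{frame}}
Let $\bar A$ be $A_{T^c}$ together with the noise column. Using only $A_T$, complete $Q$ to an orthogonal matrix $[Q_0\ Q_1\ Q]$ in which $Q_0$ spans the range of $A_T$. Given $A_T$, the matrices
\[
B_0=Q_0'\bar A,\qquad B_1=Q_1'\bar A,\qquad B_2=Q'\bar A
\]
are independent and have i.i.d.\ $\n(0,1)$ entries. The matrix $B_1$ has $m_1\ge2g$ rows. Put $\gamma=\alpha/10$. Minimizing (\ref{prog}) over $\beta_T$ first shows that $\xhat_{T^c}$ minimizes
\begin{equation}\label{red}
\|B_1(\omega,(x-\beta)_{T^c})\|/\sqrt{m_1}+\gamma\|\beta_{T^c}\|_1/\sqrt r .
\end{equation}
So $h$ is a function of $B_1$, and
\begin{equation}\label{ident}
\xhat_T-x_T=(A_T'A_T)^{-1}A_T'Q_0B_0h,\qquad z=B_2h .
\end{equation}

If $h\neq0$, then $\chi^2\sim\chi^2_g$, which gives (\ref{e2}). Also,
\begin{equation}\label{inside}
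\text{given }\G,\qquad\xhat_T\sim\n\big(x_T,\|h\|^2(A_T'A_T)^{-1}\big).
\end{equation}
By (\ref{wishart}) and chi-squared concentration, with probability $1-Ce^{-cm}$ we have $v_i\le1$ for all $i\in T$ and
\[
\|\xhat_T-x_T\|^2\le\|h\|^2\frac{|T|+\alpha m}{m-|T|-\alpha m}.
\]
Adding $\|h\|^2$ gives (\ref{e3}).

For (\ref{e1}) we use the matrix deviation inequality \cite{lmpv}. For a symmetric subset $\mathcal K$ of the unit ball and any $\kappa\ge0$, with probability at least $1-2e^{-\kappa^2}$,
\[
\sup_{\beta\in\mathcal K}\big|\|B_1\beta\|-\sqrt{m_1}\|\beta\|\big|\le C_0\Big(\E\sup_{\beta\in\mathcal K}Z'\beta+\kappa\Big),\qquad Z\sim\n(0,I).
\]
Write $(\omega,x_{T^c})=x^{\rm h}+x^{\rm t}$, where $x^{\rm h}$ holds the $r$ largest entries of $x_{T^c}$. Then $\|x^{\rm t}\|=\rho$. Take
\[
\mathcal K=\{ax^{\rm t}-d:\ a\in\re,\ d\in\re^{T^c},\ |a|\rho+\|d\|+\|d\|_1/\sqrt r\le1\}.
\]
For $d$ as in $\mathcal K$ and $b=\sqrt{2\log(en/r)}$, we have $Z'd\le b\sqrt r+\|(|Z|-b)_+\|$. Hence $\E\sup_{\mathcal K}Z'\beta\le C_0\sqrt{r\log(en/r)}$. By (\ref{facts}), the deviation is at most $\gamma\sqrt{m_1}$ with probability $1-2e^{-cm}$.

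On this event let $d=\xhat_{T^c}-x^{\rm h}$, so that $h=x^{\rm t}-d$. Since $x^{\rm h}$ is $r$-sparse,
\[
\|x^{\rm h}\|_1-\|\xhat_{T^c}\|_1\le2\sqrt r\|d\|-\|d\|_1 .
\]
Compare the values of (\ref{red}) at $\xhat_{T^c}$ and at $x^{\rm h}$. By homogeneity of the deviation bound,
\[
\|h\|-\gamma\Big(\rho+\|d\|+\frac{\|d\|_1}{\sqrt r}\Big)\le\frac{\|B_1h\|}{\sqrt{m_1}}\le(1+\gamma)\rho+2\gamma\|d\|-\gamma\frac{\|d\|_1}{\sqrt r}.
\]
The $\ell_1$ terms cancel. Using $\|d\|\le\|h\|+\rho$, we get $(1-3\gamma)\|h\|\le(1+5\gamma)\rho$, which implies (\ref{e1}).

Now consider the second claim. For $i\in T$ we have $\xi_i=\xhat_i/\tau$, so (\ref{inside}) gives
\[
\mu_i=x_i/\tau,\qquad\nu_i=v_i\,g/\chi^2 .
\]
Let $\bar h=h/\|h\|$. Given $\G$, the matrix $B_2$ has the law of $z\bar h'/\|h\|+\tilde B(I-\bar h\bar h')$, with $\tilde B$ standard Gaussian. Therefore $B_2'z/\|z\|\sim\n(\chi\bar h,I-\bar h\bar h')$. Since $h_i/\tau=g\bar h_i/\chi$, for $i\notin T$ we get
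\[
\mu_i=x_i/\tau+(\chi-g/\chi)\bar h_i,\qquad\nu_i=1-\bar h_i^2 .
\]
Under the stated conditions it follows that $\nu_i\le2$, that $\sum_i|\nu_i-v_i|\le1+\alpha^2m\le2\alpha g$, and that $\|\mu-x/\tau\|\le\alpha^2\chi\le\alpha\sqrt g$. $\blacksquare$

\subsubsection{Proof of Lemma \ref{sample}}
Both $f$ and $f_T$ are continuous and nonincreasing, and $f=\E f_T$. The set where $f<(1-3\alpha)g$ is a nonrandom interval $(a_0,\infty)$ with $a_0\ge0$. On this interval, $f_T\le F:=\lim_{a\downarrow a_0}f_T(a)$. By monotone convergence, $\E F\le(1-3\alpha)g$. The variable $F$ is a nonnegative constant plus a sum of independent variables in $[0,\Lambda]$, so its variance is at most $\Lambda g$. Bernstein's inequality gives
\[
\PP\big(F\ge(1-2\alpha)g\big)\le\exp\Big(-\frac{\alpha^2g^2}{2\Lambda g+2\Lambda\alpha g/3}\Big)\le e^{-\alpha^2r/3}.\qquad\blacksquare
\]

\subsubsection{Proof of Lemma \ref{drift}}
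The integral equals $\eta(q-J)G+W$, where $W=\int_0^{\eta G}(\phi(\theta+a)-q)\,da$. Put $\kappa=\min(\alpha,1-q)$, so that
\begin{equation}\label{kap}
1-q-\kappa=(1-\alpha)(1-p).
\end{equation}
Since $-1\le G\le\Lambda$ and $\eta\le\alpha$, the two Lipschitz properties of $\phi$ give
\begin{equation}\label{rem}
W\le\tfrac12q\eta^2G^2e^{\eta|G|}\ \text{ always},\qquad W\le\kappa\eta G\ \text{ if }G\ge0 .
\end{equation}
Let $M=100/\alpha^2$, which is less than $\Lambda$. Write $\xi=\mu+\sqrt\nu Z$ with $Z\sim\n(0,1)$.

{\em Case 1: $\mu^2\le M$.} Here $E=\mu^2$ and $\xi^2\le2M+4Z^2$. The first bound in (\ref{rem}) gives
\[
\E W/\eta\le C_0q\eta M^2\le\alpha^2q/2 .
\]
Moreover $\E G=E+(\nu-v)-\E(\xi^2-\Lambda)_+$, and the last expectation is at most $\E\xi^4/\Lambda\le C_0M^2/\Lambda\le\alpha^2/2$. Since $|q-J|\le\min(1,q+J)$, the left side of the lemma is at most
\[
(q-J)E+|\nu-v|+\alpha^2(q+J).
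\]
Now write $q-J=-(1-q)+(1-J)$, and note that $1-q\ge(1-\alpha)^2(1-p)$ by (\ref{kap}).

{\em Case 2: $\mu^2>M$.} Here $E\ge M$. The map $a\mapsto\min(|a|,\sqrt\Lambda)$ is $1$-Lipschitz, so
\[
|\E G-E|\le2\sqrt{2E}+3\le\alpha E .
\]
By Chebyshev's inequality, $\PP(G<0)\le\PP(|\xi|<1)\le\alpha$, and hence $\E G_+\le\E G+\alpha$. From (\ref{rem}), $W\le\kappa\eta G_++q\eta^2$. So the left side of the lemma is at most
\[
-(1-q-\kappa)\E G+(1-J)\E G+\alpha^2+q\eta .
\]
To finish, apply (\ref{kap}) and use $q\eta\le\alpha^2q$ and $\alpha^2\le\alpha^2J+\alpha(1-J)E$. $\blacksquare$

\section{Comparison with CS and with the Best Possible Decoder}\label{compare}
One may ask whether lost frames can be avoided. They cannot, because a support may drift while its coefficients are zero or hidden by noise, after which the coefficients may all become large together. The magnitude assumptions of \cite{stab,zhan} exclude this behavior. The next result gives its cost.

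\begin{theorem}[Lower Bound]\label{thm2}
Let $s\ge2$, $n\ge8s$, $D\ge1$ and $\sigma>0$, and suppose that
\[
L:=\left\lfloor\frac{s\log(n/s)}{4m\log(1+16D^2)}\right\rfloor\ge1 .
\]
Let the $w_t$ be i.i.d.\ $\n(0,\sigma^2I)$. Let the matrices $A_t$ have any joint distribution, independent of the signal and noise, with $\E\|A_t\|_F^2\le mn$. Fix an integer $P\ge1$, a horizon $H\ge P(L+s)$, and any decoder that sees all $H$ frames.

Then there is a sequence $x_t$ supported in sets $N_t$, with $|N_t|\le s$, $u_t\le1$ and $U(0,H]\le Ps$, for which the expected number of frames with $\|\xhat_t-x_t\|>D\sigma$ is at least
\[
\frac{PL}2\ \ge\ \frac{Ps\,\log(n/s)}{16\,m\log(1+16D^2)} .
\]
\end{theorem}

The proof is in the Appendix. The bound (\ref{goal}) implies an error of at most $D\sigma_t$ with $D^2=4/\epsilon$. Thus, for $n\ge8s$ and
\[
(1+\epsilon)s\le m\le c\,s\log(n/s),
\]
{\em the optimal number of lost frames per support addition is of order $\log(n/s)/m$, and Algorithm \ref{alg1} attains it.} Below $m=s$ even the genie fails. Above a constant multiple of $s\log(n/s)$, static CS is stable on each frame. The last term in Theorem \ref{thm1} accounts for rare unlucky random draws. The genie also misses (\ref{goal}) in a small positive fraction of the frames.

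It matters that the matrix changes with time. With a fixed matrix, a constant compressible signal produces the same noiseless observation in every frame. In the worst case, the sequence problem is then no easier than the static one.

\section{Extensions}\label{exts}
\subsection{Reconstructing Every Frame}
Suppose that a flagged frame can be measured again, with a new matrix, until it is accepted. This needs one bit of feedback per round.

\begin{corollary}\label{cor2}
There are $C,c$ such that the following holds whenever $\pi:=Ce^{-cm/\ell}<1$. For a fixed signal sequence, the expected total number of measurements used to accept $t$ frames is at most
\[
\frac{mt+C\ell\,U(0,t]}{1-\pi}.
\]
In each round, the probability of accepting an estimate that violates (\ref{goal}) is at most $Ce^{-cm}$.
\end{corollary}

The proof is in the Appendix. So an average of about $(1+\epsilon)s+C\bar u\log(en/s)$ measurements per frame is enough, where $\bar u$ is the average number of additions. The algorithm does not need to know $\bar u$.

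\subsection{A Guarantee for All Sequences}
At the cost of constant factors, the same idea gives a deterministic result. In this subsection the matrices $A_1,\dots,A_H$ are fixed and are scaled to have columns of roughly unit norm. The signal $x_t$ is supported in $N_t$, with $|N_t|\le s$, and the noise is any vector with $\|w_t\|\le\sigma_t$. Both may depend on all the matrices. The contribution of a compressible tail can be included in $w_t$.

\begin{definition}[Time-averaged RIP]
Let $\delta(A;K)=\|A_K'A_K-I\|$. Define
\[
\bar\delta_{S,L}=\max_{|K|\le S}\ \max_{\mathcal J\subseteq[1,H],\,|\mathcal J|=L}\ \frac1L\sum_{t\in\mathcal J}\delta(A_t;K).
\]
\end{definition}

For $L=1$, or for a fixed matrix, this is the usual restricted isometry constant. For larger $L$, every $A_t$ may be badly conditioned on some sets $K$, provided that no one set is bad too often.

\begin{algorithm}[h]
\caption{\bf Modified-CS with Counters}\label{alg2}
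Let $r=\lceil s/L\rceil$ and start with $\theta_i=0$ for all $i$. In each frame do the following.
\begin{enumerate}
\item With $T=\{i:\theta_i\ge L/s\}$, output a minimizer $\xhat$ of $\|y-A\beta\|+(2/\sqrt r)\|\beta_{T^c}\|_1$.
\item Let $R=\|y-A\xhat\|$. If $R>4\sigma$, raise an alarm and add $(A_i'(y-A\xhat))^2/R^2$ to each $\theta_i$.
\item After every $41L$ alarms, reset all $\theta_i$ to zero.
\end{enumerate}
\end{algorithm}

\begin{theorem}[Uniform Reconstruction]\label{thm3}
Let $1\le L\le\min(s,H)$.
\begin{enumerate}
\item If $\bar\delta_{56s,L}\le1/4$, then for all signal and noise sequences, Algorithm \ref{alg2} satisfies $\|\xhat_t-x_t\|\le6\sigma_t$ in all but at most $82L(1+U(0,H]/s)$ frames.
\item Independent matrices with i.i.d.\ $\n(0,1/m)$ or uniform $\pm1/\sqrt m$ entries satisfy this condition with probability at least $1-e^{-c_0mL}$, provided that
\[
m\ge C_0\Big(s+\log H+\frac sL\log\frac{en}s\Big).
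\]
\end{enumerate}
\end{theorem}

The proof is in the Appendix. For $C_0(s+\log(nH))\le m\le s\log(en/s)$, we may take $L$ of order $s\log(en/s)/m$. The number of lost frames is then $O((s+U(0,H])\log(en/s)/m)$, which again matches the order in Theorem \ref{thm2}.

\section{Conclusions and Future Directions}\label{concl}
We considered recursive reconstruction of sparse signal sequences with arbitrary coefficient values. If the set $T$ in modified-CS is learned from failed frames, then $(1+\epsilon)s$ Gaussian measurements per frame give the error guarantee of a known support. Not knowing the support costs order $\log(n/s)/m$ lost frames per addition, and no decoder does better.

Several questions remain. The constants in Theorem \ref{thm1} are very large: our proof gives $O(\epsilon^{-32})$ for the leading one. We have not optimized them or tested the algorithms numerically. Both algorithms use a known tolerance $\sigma_t$. Neither uses the previous signal values, and we do not analyze the regularized modified-CS program of \cite{modcs}. For MRI, it would be useful to know how many partial Fourier measurements are needed for the time-averaged RIP.

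\appendix
\subsection{Proof of Proposition \ref{genie}}
Let $N$ be the support, and draw $(x_t)_N\sim\n(0,b^2I)$ independently over time. Given all the data, $(x_t)_N$ is Gaussian with covariance $\Sigma_b=(A_N'A_N/\sigma^2+I/b^2)^{-1}$, where $A=A_t$. By Anderson's inequality \cite{anderson}, a ball of given radius has the largest Gaussian measure when it is centered at the mean. So every decoder satisfies
\[
\PP(\R_t\le a)\le\PP(\sigma^2+Z'\Sigma_bZ\le a),\qquad Z\sim\n(0,I_s).
\]
Let $b\to\infty$. If $m<s$, the quadratic form tends to infinity. If $m\ge(1+\epsilon)s$, it increases to a variable with law $\sigma^2\chi^2_s/\chi^2_{m-s+1}$, by (\ref{wishart}). Chi-squared concentration then gives the claim for a large enough $b$. $\blacksquare$

\subsection{Proof of Theorem \ref{thm1} and Corollary \ref{cor2}}
{\em Accepted frames.} Condition on the past. We have $\E|T|\le k/(1-\alpha)\le s+3\alpha m$. By Bernstein's inequality and Lemma \ref{frame}, step 1 flags the frame with probability at most $Ce^{-cm}$. If the frame is accepted and (\ref{e2}) and (\ref{e3}) hold, then $\|h\|^2=\|z\|^2/\chi^2\le(1+20\alpha)^2(1+\alpha^2)\sigma^2$. Since $m-s\ge\epsilon m/2$,
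\[
\R\le\frac{(1+20\alpha)^2(1+\alpha^2)}{1-10\alpha/\epsilon}\,\sigma^2\frac m{m-s}\le(1+\epsilon)\sigma^2\frac m{m-s}.
\]
This proves the third claim. It remains to count the alarms.

{\em Deterministic properties of the potential.} At every state of the algorithm, each term of (\ref{pot}) lies in $[0,2\Lambda]$. A term with $i\notin N$ is at most $2\Lambda\phi(\theta_i)$. Hence
\begin{equation}\label{range}
0\le\Phi\le2\Lambda(k+s)\le4\Lambda m ,
\end{equation}
and adding an index to $N$ or removing one changes $\Phi$ by at most $2\Lambda$.

In step 4, clipping a score down to $\Lambda$ does not increase $\Phi$, because $\phi=1$ above $\Lambda$. Clipping a score up to $-\Lambda$ increases $\Phi$ by at most $\int_{-\infty}^{-\Lambda}\phi\le e^{-\Lambda}$. By (\ref{facts}), clipping costs at most $\eta\alpha g$ in total.

The final shift does not increase $\Phi$. To see this, increase it continuously from $0$ to $b$. Until $b$ is reached, $\sum_i\phi(\theta_i)>k$. The right derivative of $\Phi$ is then
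\[
-\sum_{i:\,\theta_i>-\Lambda}\big(\phi(\theta_i)-\mathbf 1_{i\in N}\big)\le-k+ne^{-\Lambda}+s\le0 .
\]

{\em Drift at an alarm.} The alarm event and the events (\ref{e1}), (\ref{e2}) belong to $\G$, and so does the event in Lemma \ref{sample}. Suppose that an alarm is raised and that (\ref{e2}) holds. Then $\tau>0$ and (\ref{pseudo}) applies. Put $E_i=\min(\mu_i^2,\Lambda)$ and
\[
X=\frac{\omega^2}{\tau^2}+\sum_i(1-p_i)E_i,\qquad Y=\frac{\omega^2}{\tau^2}+\sum_{i\notin N}E_i .
\]
Let $\Phi^-$ and $\Phi^+$ be the potential before and after the frame, both computed with the current $N$. Sum Lemma \ref{drift} over $i$; this uses only the marginal laws of the $\xi_i$. The terms $\alpha^2(q+J)$ add up to at most $\alpha^2(k+s)\le2\alpha g$. The variance errors add up to at most $2\alpha g$, and clipping contributes $\alpha g$. Including $\omega^2/\tau^2$ in both $X$ and $Y$ only increases the bound. Therefore
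\begin{equation}\label{sumdrift}
\E[\Phi^+-\Phi^-\mid\G]\le\eta\big[-(1-\alpha)^2X+(1+2\alpha)Y+5\alpha g\big].
\end{equation}

The alarm means that $\sigma/\tau<\sqrt g/(1+20\alpha)\le(1-19\alpha)\sqrt g$. By (\ref{promise}) and (\ref{pseudo}),
\[
\sqrt Y\le\sigma/\tau+\alpha\sqrt g\le(1-18\alpha)\sqrt g,\qquad\text{so}\qquad Y\le(1-35\alpha)g .
\]
In particular, the right side of (\ref{sumdrift}) is at most $\eta g$.

Suppose in addition that (\ref{e1}) and the event of Lemma \ref{sample} hold. If at least $r$ indices outside $T$ have $x_i^2/\tau^2\ge\Lambda$, then $f_T(\tau)\ge r\Lambda=g$. Otherwise none of the entries counted in $\rho$ is capped, and
\[
f_T(\tau)\ge\frac{\rho^2}{\tau^2}=g\cdot\frac g{\chi^2}\cdot\frac{\rho^2}{\|h\|^2}\ge g\,\frac{1-\alpha^2}{(1+\alpha)^2}\ge(1-2\alpha)g .
\]
In both cases $f(\tau)\ge(1-3\alpha)g$. The map $a\mapsto\min(|a|,\sqrt\Lambda)$ is $1$-Lipschitz, so the triangle inequality and (\ref{pseudo}) give
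\[
\sqrt X\ge\sqrt{f(\tau)}-\alpha\sqrt g\ge(1-3\alpha)\sqrt g,\qquad\text{so}\qquad X\ge(1-6\alpha)g .
\]
The right side of (\ref{sumdrift}) is now at most
\[
\eta g\,[-(1-8\alpha)+(1-33\alpha)+5\alpha]\le-\eta\alpha g .
\]

{\em One frame.} Without an alarm, $\Phi^+=\Phi^-$. The probability of an alarm at which (\ref{e2}) fails is at most $Ce^{-cm}$. In that case the increase is at most $4m^2$, by (\ref{range}). The probability of an alarm at which (\ref{e2}) holds, but (\ref{e1}) or the event of Lemma \ref{sample} fails, is at most $Ce^{-cm/\ell}$. In that case the expected increase is at most $\eta g$. At every other alarm the expected decrease is at least $\eta\alpha g$. Combining these bounds with the first paragraph of the proof gives
\begin{equation}\label{onestep}
\PP(\text{frame }t\text{ is lost}\mid\text{past})\le\frac{\E[\Phi_t^--\Phi_t^+\mid\text{past}]}{\eta\alpha g}+Ce^{-cm/\ell}.
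\end{equation}

{\em Summing over time.} Initially $N_0=\emptyset$ and $\Phi=0$. Up to time $t$ there are at most $2U(0,t]$ additions and removals. Since $\Phi\ge0$, telescoping gives
\[
\sum_{j\le t}(\Phi_j^--\Phi_j^+)\le4\Lambda\,U(0,t].
\]
Also $\Lambda/(\eta\alpha g)=1/(\eta\alpha r)\le C\ell/m$. Summing (\ref{onestep}) proves the first claim. For a window $(t_0,t]$, the starting potential is at most $4\Lambda m$, and there are at most $s+2U(t_0,t]$ additions and removals. This adds at most $C\ell$ and proves the second claim.

For Corollary \ref{cor2}, regard each round of measurements as a frame. This is allowed because the signal may depend on the past, and a repeated frame adds nothing to $U$. Let $\Theta$ be the number of rounds needed to accept $t$ frames. It is a stopping time. Summing (\ref{onestep}) up to $\min(\Theta,j)$ gives
\[
\E\min(\Theta,j)\le t+C\frac\ell mU(0,t]+\pi\,\E\min(\Theta,j).
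\]
Rearrange, let $j\to\infty$ and multiply by $m$. The last statement of the corollary is the third claim of the theorem. $\blacksquare$

\subsection{Proof of Theorem \ref{thm2}}
Choose $s$ disjoint groups of $q=\lfloor n/s\rfloor\ge8$ indices. Form a random vector $x$ by choosing, independently in each group, a uniform index and a uniform sign. Give the chosen entries magnitude $a$, where $sa^2=8D^2\sigma^2$. Then $\E xx'\preceq(a^2/q)I$, and $n/s\le2q$.

A block consists of $s$ zero frames followed by $L$ frames equal to $x$. During the zero frames, $N_t$ moves to the support of $x$, one index at a time. Use $P$ independent blocks, followed by zero frames up to time $H$. This sequence meets the stated constraints.

Given the matrices, only the $L$ nonzero frames of a block carry information about its vector $x$. Let $I$ be the mutual information between $x$ and all the data. The Gaussian channel bound and Jensen's inequality give
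\[
I\le\frac{Lm}2\log\Big(1+\frac{a^2n}{q\sigma^2}\Big)\le\frac{Lm}2\log(1+16D^2)\le\frac s8\log(2q).
\]

Consider one of these frames. In each group, round $\xhat_t$ to the nearest of the $2q$ possible patterns. A group that is rounded incorrectly contributes at least $a^2/2$ to the squared error. So $\|\xhat_t-x\|\le D\sigma$ implies that at most $s/4$ groups are incorrect. A guess made without any data achieves this with probability at most $2^s(2q)^{-3s/4}\le(2q)^{-s/2}$. By Fano's inequality,
\[
\PP(\|\xhat_t-x\|\le D\sigma)\le\frac{I+\log2}{(s/2)\log(2q)}\le\frac14+\frac1{2s}\le\frac12 .
\]
Summing over the $PL$ nonzero frames gives the bound on average over the random sequence, and hence for some fixed sequence. $\blacksquare$

\subsection{Proof of Theorem \ref{thm3}}
An {\em epoch} is the interval between two resets. It is {\em complete} if it contains $41L$ alarms. Within an epoch the set $T$ only grows. Let $T^*$ be its last value.

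{\em The set $T^*$ is small.} Suppose $K\subseteq T^*$ has $52s$ elements. Its counters add up to at least $52L$. An alarm at time $t$ adds at most $\|(A_t)_K\|^2\le1+\delta(A_t;K)$ to this sum. The alarms of the epoch can be covered by $41$ sets of $L$ times, so the sum is at most $41\cdot\frac54L<52L$. This is a contradiction, so $|T^*|<52s$.

{\em Pieces.} Split $[1,H]$ greedily into maximal {\em segments} on which the union of the $N_t$ has at most $2s$ elements. From the second frame of a segment through the first frame of the next, there are more than $s$ additions. So the number of segments is $P\le1+U(0,H]/s$. A {\em piece} is a nonempty intersection of a segment and an epoch.

Fix a piece, and let $S$ be the union of its supports. Call one of its frames {\em bad} if $\delta(A_t;S\cup T^*\cup K_t)>1/4$ for some set $K_t$ with $|K_t|\le r$, and {\em good} otherwise. There are fewer than $L$ bad frames. Otherwise the union of $S$, $T^*$ and $L$ of the sets $K_t$, which has at most $54s+Lr\le56s$ elements, would violate $\bar\delta_{56s,L}\le1/4$.

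{\em Good frames.} In any frame, optimality of $\xhat$ gives a vector $\zeta$ with $\|\zeta\|\le1$, equal to $(y-A\xhat)/R$ if $R>0$, such that $d=A'\zeta$ satisfies
\[
d_T=0,\qquad|d_i|\le2/\sqrt r,\qquad d_i=(2/\sqrt r)\,\mathrm{sgn}(\xhat_i)\ \text{ if }i\notin T,\ \xhat_i\ne0 .
\]
In a good frame, $\xhat$ has fewer than $r$ nonzero entries outside $T$. Indeed, a set $K$ of $r$ such entries would give $2=\|d_K\|\le\|A_K\|\le\sqrt{5/4}$. So $h=x-\xhat$ is supported in $S\cup T^*$ and fewer than $r$ other indices, and
\[
\tfrac{\sqrt3}2\|h\|\le\|Ah\|\le R+\sigma .
\]
If there is no alarm, this gives $\|h\|\le6\sigma$. Suppose instead that $R>4\sigma$. For $i\notin S$ we have $d_ih_i=-d_i\xhat_i\le0$. Hence
\[
R=d'h+\zeta'w\le\|d_S\|\,\|h\|+\sigma,\qquad\text{so}\qquad\|d_S\|\ge\frac{\sqrt3}2\cdot\frac{R-\sigma}{R+\sigma}>\frac12 .
\]
Thus each good alarm adds more than $1/4$ to $\sum_{i\in S}\theta_i$.

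{\em Counting.} A counter grows by at most $4/r\le4L/s$ at a time, and it stops growing once it reaches $L/s$. So $\sum_{i\in S}\theta_i\le10L$, and a piece has at most $40L$ good alarms. Fewer than $41L$ of its frames are therefore alarms or bad, and all its other frames have error at most $6\sigma_t$.

It follows that a complete epoch cannot lie inside one segment. Hence there are at most $P-1$ complete epochs and at most $2P-1$ pieces. This proves the first claim.

{\em Random matrices.} Fix $K$ with $|K|=\min(56s,n)$. For a fixed unit vector $\beta$, both ensembles satisfy
\[
\PP\big(|\|A\beta\|^2-1|>b\big)\le2e^{-c_0m\min(b,b^2)} .
\]
Also, $\delta(A;K)$ is at most twice the largest such deviation over a $1/4$-net of the unit sphere of $\re^K$, and there is such a net with at most $9^{|K|}$ points \cite{hdp}. So there is an absolute constant $c_1>0$ such that, for $m\ge C_0s$ and all $a\ge0$,
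\[
\PP\big(\delta(A_t;K)>\tfrac18+a\big)\le2\cdot9^{56s}e^{-c_1m(1/8+a)}\le e^{-c_1ma}.
\]
The independent variables $V_t=(\delta(A_t;K)-\frac18)_+$ therefore satisfy $\E e^{c_1mV_t/2}\le2$. For a set $\mathcal J$ of $L$ times, Markov's inequality gives
\[
\PP\Big(\sum_{t\in\mathcal J}V_t>L/8\Big)\le\big(2e^{-c_1m/16}\big)^L .
\]
A union bound over at most $(en/s)^{56s}$ sets $K$ and $H^L$ sets $\mathcal J$ proves the second claim. $\blacksquare$

\end{document}
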